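\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dlog}{\mathrm{d}\log}
\DeclareMathOperator{\im}{im}

\title{T$_z$-systems and symplectic maps from a pair of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hone and Inoue obtained discrete Painlev\'e equations from mutation-periodic quivers by solving the Y-system with a non-autonomous T-system, and reducing the latter to a symplectic recurrence by means of a palindromic lattice basis. We give a short, self-contained proof of their theorem for all quivers of period 1. The recurrences are encoded by two polynomials in the shift operator, and the passage from the T-system to the Y-system then takes one line. The exchange matrix is a Bezoutian of the same two polynomials. Their greatest common divisor generates the palindromic basis, and cancelling it produces both the reduced recurrence and its symplectic form. We also treat arbitrary periods, where a four-node example shows that the exponents in the published Z-system need to be corrected.
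\end{abstract}

\section{Introduction}

Many nonlinear recurrences with the Laurent property come from mutations in the cluster algebras of Fomin and Zelevinsky \cite{fz1}. The standard example is Somos-4,
\begin{equation}\label{somos4}
x_{n+4}\,x_n=x_{n+3}\,x_{n+1}+x_{n+2}^2 ,
\end{equation}
whose quiver has period 1: mutation at the first node merely rotates it. Fordy and Marsh \cite[Theorem 6.1]{fm} determined all quivers of period 1. If $B=(b_{jk})$ is the skew-symmetric $N\times N$ integer matrix of a quiver, and we put $a_j=b_{1,j+1}$ and $[b]_+=\max(b,0)$, then the period is 1 exactly when
\begin{equation}\label{per}
a_j=a_{N-j},\qquad b_{jN}=a_j,\qquad
b_{j+1,k+1}=b_{jk}+a_j[-a_k]_+-a_k[-a_j]_+
\end{equation}
for $1\leq j,k\leq N-1$.

Hone and Inoue \cite{hi} compared the Y-system of such a quiver,
\begin{equation}\label{Y}
y_{n+N}\,y_n=\prod_{j=1}^{N-1}\frac{(1+y_{n+j})^{[-a_j]_+}}{(1+y_{n+j}^{-1})^{[a_j]_+}},
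\end{equation}
with the modified T-system
\begin{equation}\label{T}
x_{n+N}\,x_n=\cZ_n\Bigg(\prod_{j=1}^{N-1}x_{n+j}^{[a_j]_+}+\prod_{j=1}^{N-1}x_{n+j}^{[-a_j]_+}\Bigg).
\end{equation}
Here all sequences are indexed by $\Z$ and take values in $\C^*$, with $y_n\neq-1$. The case $\cZ_n\equiv1$ is the coefficient-free T-system, which defines the birational map $\varphi:(x_1,\ldots,x_N)\mapsto(x_2,\ldots,x_{N+1})$.

To state their result we need the two-form
\[
\omega=\sum_{j<k}b_{jk}\,\dlog x_j\wedge\dlog x_k ,
\]
and the image $\im B\subset\Q^N$. The \emph{support} of a vector is the interval from its first to its last non-zero entry. A basis ${\bf v}_1,\ldots,{\bf v}_r$ is \emph{palindromic} if ${\bf v}_1$ is supported in the first $N-r+1$ places, its entries on its support form a palindrome, and ${\bf v}_j$ is ${\bf v}_1$ shifted $j-1$ places to the right.

\begin{thm}[Hone and Inoue]\label{main}
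Let $B\neq0$ be a skew-symmetric integer matrix of rank $r$ that satisfies \eqref{per}.
\begin{enumerate}
\item[\rm(i)] The lattice $\im B\cap\Z^N$ has a palindromic $\Z$-basis, which is unique up to an overall sign.

\item[\rm(ii)] For any $\Z$-basis ${\bf v}_1,\ldots,{\bf v}_r$ of this lattice, let $\pi:{\bf x}\mapsto(U_1,\ldots,U_r)$ be the monomial map $U_j={\bf x}^{{\bf v}_j}$. There are a birational map $\hat\varphi$ of $\C^r$ and a log-canonical symplectic form $\hat\omega$ such that
\[
\pi\circ\varphi=\hat\varphi\circ\pi,\qquad \pi^*\hat\omega=\omega,\qquad \hat\varphi^*\hat\omega=\hat\omega .
\]
For the palindromic basis with positive first entry, \eqref{T} reduces to
\begin{equation}\label{U}
U_{n+r}\,U_n=\cZ_n\,\mathcal{F}(U_{n+1},\ldots,U_{n+r-1})
\end{equation}
with $\mathcal F$ rational, and $\hat\varphi$ is one step of this recurrence with $\cZ_n\equiv1$.

\item[\rm(iii)] Given a solution of \eqref{T}, the sequence $y_n=\prod_{j}x_{n+j}^{-a_j}$ solves \eqref{Y} if and only if the Z-system
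\begin{equation}\label{Zs}
\prod_{j=1}^{N-1}\cZ_{n+j}^{-a_j}=1
\end{equation}
holds. The solutions of the T$_z$-system \eqref{T}, \eqref{Zs} depend on $N+\tilde r$ free initial values, where $\tilde r+1$ is the length of the support of $(a_j)$. They yield every solution of \eqref{Y}, whereas those with $\cZ_n\equiv1$ yield a family with at most $r$ parameters.
\end{enumerate}
\end{thm}

This statement collects Proposition 3.9, Theorem 3.3 and Proposition 4.8 of \cite{hi}, together with the claims in Definitions 3.11 and 4.10 there. Its last sentence makes precise the discrepancy between T- and Y-systems for degenerate $B$, and its removal. The q-Painlev\'e equations of \cite{hi} are instances of \eqref{U}; for Somos-4 and Somos-5 the link was also found by Okubo \cite{okubo}.

The existing proof of (i) and (ii) has several stages. The form $\omega$ is shown to be invariant, using either \cite{gsv} or a dilogarithmic generating function. Fordy and Hone \cite[Theorem 2.6]{fh} then pass to the leaves of its null foliation, and check that $\varphi^{\pm1}$ descend to rational maps. From this Hone and Inoue deduce that $\im B$ is stable under shifts. They find a palindromic basis over $\Q$ by descent on the length of the support, and show by a further induction that it can be scaled to a $\Z$-basis. For (iii) they refer to a calculation like one of Nakanishi \cite{nak}. Later papers quote these results \cite{hk,hkw,pal}, and we know of no other proof of the whole theorem.

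The proof below uses only \eqref{per} and elementary facts about polynomials. All the stages just listed are replaced by one identity, Lemma \ref{bez}, which also gives formulae for $r$, the basis, $\mathcal F$ and $\hat\omega$.

The ingredients have precedents. Encoding T- and Y-systems by polynomials is the method of Mizuno \cite{miz}: our $P$ and $P-A$ form his T-datum of size one. Lemma \ref{bez} is a generating function version of the formulae for the entries of $B$ in \cite{fm,miz}. That the nullity of a Bezoutian is the degree of a greatest common divisor is classical (see \cite{cd}), and our reduction modulo $P$ is a form of Barnett's identity \cite{bar,hf}. What we add is the observation that $B$ is a Bezoutian, and that the whole reduction follows from this.

\subsection{Outline of the paper}

Section 2 introduces the notation by way of Somos-4. Parts (i) and (ii) are proved in section 3, and part (iii) in subsection \ref{one}. Subsection \ref{gen}, which the proof of Theorem \ref{main} does not need, concerns the extension of the criterion in (iii) to arbitrary periods \cite[Proposition 4.5]{hi}. That extension is false as printed, so we prove a corrected version and give a counterexample to the original. Section 5 contains examples, and section 6 some closing comments.

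\section{Motivating example: Somos-4 in terms of the shift}

For a sequence $x=(x_n)$ and a polynomial $f=\sum_j f_jt^j\in\Z[t]$, define the sequence $x^f$ by
\[
(x^f)_n=\prod_j x_{n+j}^{f_j}.
\]
Sums and products of sequences are taken termwise. The usual laws of exponents hold:
\[
x^{f+h}=x^fx^h,\qquad (xy)^f=x^fy^f,\qquad (x^f)^h=x^{fh}=(x^h)^f .
\]

After division by $x_{n+2}^2$, the recurrence \eqref{somos4} reads
\[
x^P=1+x^A,\qquad P=(1-t)^2(1+t)^2,\qquad A=(1-t)^2\,t .
\]
Both exponents are multiples of $g=(1-t)^2$. So this is an equation for $U=x^g$, namely $U_{n+2}U_{n+1}^2U_n=1+U_{n+1}$.

The corresponding Y-system, which is \eqref{Y} with $(a_j)=(-1,2,-1)$, reads $y^P=(1+y)^A$. Taking out the same factor turns it into $W^g=1$, where $W=y^{(1+t)^2}/(1+y)^t$. The equation $W^g=1$ says that $W_{n+1}/W_n$ is constant. Hence the Y-system is equivalent to
\[
y_{n+2}\,y_{n+1}^2\,y_n=\beta\,\mathfrak q^n\,(1+y_{n+1})\qquad\text{for some }\beta,\mathfrak q\in\C^*,
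\]
which is the q-Painlev\'e I equation of \cite[Proposition 2.2]{hi}. We now show that the degeneracy of $B$ always comes from such a common factor.

\section{Palindromic bases and symplectic maps}

Let $B$ be as in Theorem \ref{main}, and set
\[
P(t)=1+t^N-\sum_{j=1}^{N-1}[a_j]_+\,t^j,\qquad
A(t)=-\sum_{j=1}^{N-1}a_j\,t^j,\qquad
B(s,t)=\sum_{j,k=1}^N b_{jk}\,s^{j-1}t^{k-1}.
\]
Dividing \eqref{T} by the first product on its right-hand side puts it in the form
\begin{equation}\label{Tp}
x^P=\cZ\,(1+x^A).
\end{equation}
Let $g$ be the monic greatest common divisor of $P$ and $A$ in $\Q[t]$, and write
\[
P=g\hat P,\qquad A=g\hat A .
\]
Since $P$ is monic, $g\in\Z[t]$ by Gauss's lemma, and so $\hat P,\hat A\in\Z[t]$ as well.

\subsection{The image of the exchange matrix}

\begin{lem}\label{bez}
The matrix $B$ satisfies
\begin{equation}\label{key}
(1-st)\,B(s,t)=A(s)P(t)-P(s)A(t).
\end{equation}
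\end{lem}

\begin{proof}
Put $a_0=a_N=0$, and $b_{jk}=0$ if an index lies outside $1,\ldots,N$. Comparing coefficients of $s^jt^k$, we must show that
\[
b_{j+1,k+1}-b_{jk}=P_j\,a_k-a_j\,P_k,\qquad 0\leq j,k\leq N .
\]
For $0<j,k<N$ this is the last relation in \eqref{per}, because $[-b]_+=[b]_+-b$. For $j=0$ and $j=N$ it says that $b_{1,k+1}=a_k$ and $b_{kN}=a_k$, both of which hold. The cases $k=0,N$ follow by skew-symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Identify a vector $(v_k)\in\Q^N$ with the polynomial $\sum_k v_kt^{k-1}$, and hence $\Q^N$ with the ring $R=\Q[t]/(P)$. In $R[[s]]$, equation \eqref{key} becomes
\[
B(s,t)=-P(s)\sum_{k\geq0}t^kA(t)\,s^k .
\]
The coefficients of the powers of $s$ on the left are the rows of $B$, which span $\im B$. Since $P(s)$ is invertible in $\Q[[s]]$, they have the same $\Q$-span as the elements $t^kA(t)$. Thus $\im B=AR=gR$. As $g$ divides $P$, this means that
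\begin{equation}\label{image}
\im B=\{\text{multiples of $g$ of degree less than $N$}\},\qquad r=N-\deg g .
\end{equation}
Division by the monic polynomial $g$ preserves integrality, so $g,tg,\ldots,t^{r-1}g$ is a $\Z$-basis of $\im B\cap\Z^N$.

To see that $g$ is a palindrome, note that $P(t)=t^NP(1/t)$ and $A(t)=t^NA(1/t)$, while $g(0)\neq0$. So $t^{\deg g}g(1/t)$ is a common divisor of $P$ and $A$ with the same degree as $g$, and it equals $cg$ for a constant $c$. It follows that $\hat P(t)=c\,t^r\hat P(1/t)$ and $\hat A(t)=c\,t^r\hat A(1/t)$. The coprime polynomials $\hat P$ and $\hat A$ cannot both vanish at $t=1$, so $c=1$.

Finally, the first vector of any palindromic basis is a multiple of $g$ of degree at most $N-r=\deg g$. It is therefore a scalar multiple of $g$, and for a $\Z$-basis the scalar must be $\pm1$.
\end{proof}

\subsection{The reduced map and its symplectic form}

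Part (ii) follows by cancelling $g$ from \eqref{Tp} and from \eqref{key}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Two $\Z$-bases differ by an element of $GL_r(\Z)$. This acts on the $U_j$ by an invertible monomial map, which takes log-canonical forms to log-canonical forms. So it is enough to treat the basis ${\bf v}_j=t^{j-1}g$, for which $U_1,\ldots,U_r$ are consecutive terms of the sequence $U=x^g$. Then \eqref{Tp} is the equation
\begin{equation}\label{Up}
U^{\hat P}=\cZ\,(1+U^{\hat A}).
\end{equation}
As $g$ is a monic palindrome, $g(0)=1$. Hence $\hat P-1-t^r$ and $\hat A$ contain only the powers $t,\ldots,t^{r-1}$, and \eqref{Up} has the form \eqref{U} with
\[
\mathcal F=U^{1+t^r-\hat P}\,(1+U^{\hat A}).
\]
This recurrence can be solved rationally for either $U_{n+r}$ or $U_n$. With $\cZ_n\equiv1$ it therefore defines a birational map $\hat\varphi:(U_1,\ldots,U_r)\mapsto(U_2,\ldots,U_{r+1})$, and $\pi\circ\varphi=\hat\varphi\circ\pi$.

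By \eqref{image}, $g(t)$ divides $B(s,t)$, and by skew-symmetry so does $g(s)$. Hence
\[
B(s,t)=g(s)\,g(t)\,\hat B(s,t)
\]
for a skew-symmetric $r\times r$ matrix $\hat B=(\hat b_{jk})$. In matrix terms $B=V^T\hat BV$, where $V$ has rows ${\bf v}_1,\ldots,{\bf v}_r$. Since $B$ has rank $r$, the matrix $\hat B$ is invertible. So
\[
\hat\omega=\sum_{j<k}\hat b_{jk}\,\dlog U_j\wedge\dlog U_k
\]
is symplectic, and $\pi^*\hat\omega=\omega$.

Now divide \eqref{key} by $g(s)g(t)$ to get $(1-st)\hat B(s,t)=\hat A(s)\hat P(t)-\hat P(s)\hat A(t)$. Applying the linear map $s^jt^k\mapsto\frac12\,\dlog U_{j+1}\wedge\dlog U_{k+1}$ to both sides gives
\[
\hat\omega-\hat\varphi^*\hat\omega=\dlog\,(U^{\hat A})_1\wedge\dlog\,(U^{\hat P})_1 .
\]
The right-hand side vanishes, because by \eqref{Up} the second monomial is a function of the first.
\end{proof}

The last step works for any constant value of $\cZ_1$. So each step of the non-autonomous recurrence \eqref{U} preserves $\hat\omega$ too.

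\section{From T$_z$-systems to Y-systems}

\subsection{Arbitrary periods}\label{gen}

For a skew-symmetrizable integer matrix, mutation at $k$ changes the signs of row and column $k$, and replaces each other entry $b_{ji}$ by
\begin{equation}\label{mut}
b_{ji}+[b_{jk}]_+[b_{ki}]_+-[-b_{jk}]_+[-b_{ki}]_+ .
\end{equation}
Let $B(u)$, $u\in\Z$, be a sequence of such matrices. Suppose that $B(u+1)$ is obtained from $B(u)$ by mutating at each index of a set $I(u)$, where $b_{jk}(u)=0$ for $j,k\in I(u)$, so that these mutations commute. Suppose also that each $i\in I(u)$ is mutated again later, and let $u^+$ (depending on $i$) be the next time this happens. Every regular $\nu$-period with a slice, in the sense of \cite{hi,nak}, gives such a sequence, but periodicity will play no part.

The modified T-system consists of the equations $x_i(u+1)=x_i(u)$ for $i\notin I(u)$, and
\begin{equation}\label{Tg}
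x_i(u)\,x_i(u+1)=\cZ_i(u)\Big(\prod_j x_j(u)^{[b_{ji}(u)]_+}+\prod_j x_j(u)^{[-b_{ji}(u)]_+}\Big),\qquad i\in I(u).
\end{equation}
The Y-system is
\begin{equation}\label{Yg}
y_i(u)\,y_i(u^+)=\prod_{u<v<u^+}\ \prod_{k\in I(v)}
\frac{(1+y_k(v))^{[-b_{ki}(v)]_+}}{(1+y_k(v)^{-1})^{[b_{ki}(v)]_+}},\qquad i\in I(u).
\end{equation}
In \cite{hi,nak} each cluster variable is labelled by the time at which it is next mutated. The exponents in \eqref{Tg} are then called $H'_\pm$, and those in \eqref{Yg} are called $G'_\pm$.

\begin{propn}\label{general}
Given a solution of the modified T-system, the quantities $y_i(u)=\prod_j x_j(u)^{b_{ji}(u)}$ satisfy \eqref{Yg} if and only if
\begin{equation}\label{Zg}
\prod_{u<v<u^+}\ \prod_{k\in I(v)}\cZ_k(v)^{-b_{ki}(v)}=1\qquad\text{for all $u$ and all $i\in I(u)$.}
\end{equation}
\end{propn}

\begin{proof}
We repeat the calculation of \cite[Proposition 3.9]{fz4}, keeping the extra factor. Consider one mutation, at $k$, and mark the new values with primes. Put $m_\pm=\prod_j x_j^{[\pm b_{jk}]_+}$, so that $y_k=m_+/m_-$ and $x_kx_k'=\cZ_k(m_++m_-)$. Clearly $y_k'=y_k^{-1}$. For $i\neq k$ and $b=b_{ki}$, the rule \eqref{mut} gives
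\[
\frac{y_i'}{y_i}=(x_kx_k')^{-b}\,\frac{m_+^{[b]_+}}{m_-^{[-b]_+}}
=\frac{(x_kx_k'/m_-)^{[-b]_+}}{(x_kx_k'/m_+)^{[b]_+}}
=\cZ_k^{-b}\,\frac{(1+y_k)^{[-b]_+}}{(1+y_k^{-1})^{[b]_+}} .
\]
If $b=0$ then $y_i$ is unchanged, as are row and column $i$ of the matrix, so the mutations in a set $I(v)$ can be applied one at a time. Start from $y_i(u+1)=y_i(u)^{-1}$ and multiply the above ratios over all mutations with $u<v<u^+$. This shows that $y_i(u)\,y_i(u^+)$ is the right-hand side of \eqref{Yg} times the left-hand side of \eqref{Zg}.
\end{proof}

The exponents in \eqref{Zg} are $G'_+-G'_-$. In \cite[Proposition 4.5]{hi}, and in its restatement in \cite{pal}, they are given as $H'_+-H'_-$. For period 1 the two choices give $\cZ_{n+j}$ the exponents $-a_{N-j}$ and $-a_j$ respectively, which are equal. In general, however, the printed condition is incorrect.

\begin{exa}
For
\[
B=\begin{pmatrix}0&-1&1&-1\\ 1&0&-1&0\\ -1&1&0&0\\ 1&0&0&0\end{pmatrix},
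\]
mutation at 1 and then at 2 amounts to the relabelling $\nu:2\mapsto3\mapsto4\mapsto2$. Thus $(1,2)$ is a regular $\nu$-period, and the indices mutated at times $0,1,2,\ldots$ are $1,2,1,3,1,4,\ldots$. Write $X_u,Y_u,\cZ_u$ for the variables at the index mutated at time $u$. For even $u$ we have
\begin{align*}
X_uX_{u+2}&=\cZ_u\,(X_{u+1}X_{u+5}+X_{u+3}), & Y_u&=X_{u+1}X_{u+5}/X_{u+3},\\
X_{u+1}X_{u+7}&=\cZ_{u+1}\,(X_{u+2}+1), & Y_{u+1}&=X_{u+2}.
\end{align*}
Hence $Y_uY_{u+2}=X_{u+1}X_{u+7}=\cZ_{u+1}(1+Y_{u+1})$. The Y-system contains the equation $Y_uY_{u+2}=1+Y_{u+1}$, so it forces $\cZ_{u+1}=1$. The condition with exponents $H'_+-H'_-$ is instead
\[
\cZ_{u+1}\cZ_{u+5}=\cZ_{u+3},\qquad \cZ_{u+2}=1\qquad(u\text{ even}).
\]
It holds when the even terms are 1 and the odd terms repeat the block $2,2,1,\frac12,\frac12,1$. For this choice, any positive initial cluster gives a solution of the modified T-system for which the Y-system fails.
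\end{exa}

\subsection{Period 1}\label{one}

We return to the notation of section 3.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The substitution is $y=x^A$, and the Z-system \eqref{Zs} is $\cZ^A=1$. Since $1+y^{-1}=(1+y)/y$, the Y-system \eqref{Y} is
\begin{equation}\label{Yp}
y^P=(1+y)^A .
\end{equation}
Raising \eqref{Tp} to the power $A$ gives $y^P=\cZ^A(1+y)^A$, which proves the first claim.

The recurrence $\cZ^A=1$ has order $\tilde r$. So $\tilde r$ consecutive terms of $\cZ$ are free, and each further term is determined up to the choice of a root. Given $\cZ$, generic values of $x_1,\ldots,x_N$ determine a unique solution of \eqref{T}. This makes $N+\tilde r$ free initial values.

Now let $y$ be any solution of \eqref{Y}. As $A\neq0$ by \eqref{key}, we can solve $x^A=y$ term by term in both directions, extracting roots in $\C^*$ where necessary. Put $\cZ=x^P/(1+y)$. Then \eqref{Tp} holds, and $\cZ^A=1$ by the first claim, so $y$ comes from the T$_z$-system. On the other hand, if $\cZ_n\equiv1$ then $y=U^{\hat A}$ is determined by the $r$ initial values of \eqref{U}.
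\end{proof}

\section{Examples of reductions and q-Painlev\'e equations}

The argument of section 2 applies to every quiver of period 1. Taking the factor $g$ out of \eqref{Yp} shows that the Y-system is equivalent to
\begin{equation}\label{W}
y^{\hat P}=W\,(1+y)^{\hat A},\qquad W^g=1 .
\end{equation}
This is a recurrence of order $r$ whose coefficient $W$ depends on $N-r$ parameters.

\subsection{Recurrences of Somos type}

For $x_{n+N}x_n=\cZ_n(x_{n+N-p}x_{n+p}+x_{n+N-q}x_{n+q})$ with $1\leq p<q\leq N/2$, we may take
\[
P=(1-t^q)(1-t^{N-q}),\qquad A=t^p(1-t^{q-p})(1-t^{N-p-q}).
\]
Both are divisible by $(1-t)^2$. Hence $B$ is always degenerate, and $W_n=\beta\mathfrak q^n$ is always allowed in \eqref{W}. The Somos-5, Somos-6 and Somos-7 reductions in \cite[section 5]{hi} are obtained by inserting the following data into \eqref{Up}:
\[
\begin{array}{c|c|c|c}
(N,p,q)&g&\hat P&\hat A\\ \hline
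(5,1,2)&(1-t)(1-t^2)&1+t+t^2&t\\
(6,1,2)&(1-t)^2&1+2t+2t^2+2t^3+t^4&t+t^2+t^3\\
(7,1,3)&(1-t^2)(1-t^3)&1+t^2&t
\end{array}
\]
For instance, the first row gives $U_{n+2}U_{n+1}U_n=\cZ_n(1+U_{n+1})$ with $\cZ_{n+2}/\cZ_n$ constant, which is identified in \cite{hi} as a form of q-Painlev\'e II.

\subsection{An example with exponential growth}

The nonintegrable example of \cite{hi} has $(a_j)=(-2,6,-4,6,-2)$. Here
\[
g=(1+t^2)(1-3t+t^2),\qquad \hat P=1+3t+t^2,\qquad \hat A=2t .
\]
So $r=2$, and the reduced recurrence is $U_{n+2}U_{n+1}^3U_n=\cZ_n(1+U_{n+1}^2)$. The root $(3+\sqrt5)/2$ of $g$ accounts for the exponential growth of degrees in the Z-system.

\section{Conclusions}

For a quiver of period 1, the modified T-system, the Y-system and the exchange matrix are given by \eqref{Tp}, \eqref{Yp} and \eqref{key} in terms of the same two polynomials. The theorem of Hone and Inoue follows by raising the first of these to the power $A$, and by cancelling $\gcd(P,A)$. In particular, the symplectic reduction of any such quiver can be computed with Euclid's algorithm, without writing down $B$. For higher periods the two polynomials become matrices \cite{miz}, and it is natural to ask whether their common matrix divisors describe the reduction in the same way.

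\end{document}
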